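# A short proof of the Lyndon basis theorem for split ıquantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jian, Luo and Wu proved that good Lyndon words give a basis of every split ıquantum group. Their proof rests on the Serre presentation of the ıquantum group and on Leclerc's basis theorem for the quantum shuffle algebra. We prove the theorem without either, starting from the defining relations of $U_q(\mathfrak g)$. The proof consists of three short lemmas. We also give short proofs of the three companion theorems, on PBW root vectors, canonical bases and integrality in type $A$.

## 1. Introduction

### 1.1 Notation

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_n$, positive roots $\Phi^+$ and Cartan matrix $(a_{ij})$. Let $q\in\mathbb C^\times$ not be a root of unity. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$, $\mathbb K=\mathbb Q(q)$ and $\mathcal A=\mathbb Z[q,q^{-1}]$.

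Let $U=U_q(\mathfrak g)$ be the quantum group over $\mathbb K$, with its usual generators $E_i,F_i,K_i^{\pm1}$ and coproduct
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i .$$
For parameters $\xi_i\in\mathbb K^\times$, the *split ıquantum group* $U^\imath\subset U$ is generated by
$$B_i=F_i+\xi_iX_i,\qquad\text{where } X_i=E_iK_i^{-1}.$$

Words in the letters $1<\dots<n$ are ordered lexicographically, a proper prefix being smaller. They form a basis of the free algebra $T$. The *weight* of $w=i_1\cdots i_m$ is $|w|=\alpha_{i_1}+\dots+\alpha_{i_m}$. For $x\in T$, let $B_x$ and $F_x$ be its images under $i\mapsto B_i$ and $i\mapsto F_i$. Let $U^\imath_{<m}$ be the span of the $B_w$ with $w$ of length less than $m$.

A nonempty word is *Lyndon* if it is smaller than all its nonempty proper suffixes. Every word is uniquely a product $l_1\cdots l_m$ of Lyndon words $l_1\ge\dots\ge l_m$. A Lyndon word $l$ that is not a letter has a *co-standard factorization* $l=uv$, where $u$ is its longest proper Lyndon prefix. Then $v$ is Lyndon and $u<l<v$. For these two factorizations, define
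$$[i]=i,\qquad [l]=[u][v]-q^{-(|u|,|v|)}[v][u],\qquad [l_1\cdots l_m]=[l_1]\cdots[l_m].$$

Write $w\prec g$ if $w$ is shorter than $g$, or if they have equal length and $w>g$. A word $g$ is *good* if $B_g$ is not in the span of the $B_w$ with $w\prec g$. We count the empty word as good. This does not affect the other words, since the counit kills every $B_i$.

### 1.2 The theorems

The main theorem is [JLW, Theorem 4.1.5].

**Theorem A.** *The good words are exactly the nonincreasing products of good Lyndon words. As $l_1\ge\dots\ge l_m$ ranges over sequences of good Lyndon words, each of the families*
$$\{B_{l_1}\cdots B_{l_m}\},\qquad \{B_{[l_1]}\cdots B_{[l_m]}\}$$
*is a basis of $U^\imath$.*

Its companions are [JLW, Theorems 4.2.4, 5.1.12 and 5.2.3]. In Theorems B and C we take $q$ transcendental. This is implicit in [JLW], where both proofs use $q\mapsto q^{-1}$. A remark in §3 extends Theorem B to the other values of $q$.

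A reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ of the longest Weyl group element lists the positive roots as $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$. For $\xi_i=-q_i^{-2}$ it gives root vectors $B_{\beta_k}=\tau_{i_1}\cdots\tau_{i_{k-1}}(B_{i_k})$. Here the $\tau_i$ are the automorphisms of Kolb and Pellegrini [KP], normalized as in [JLW, §4.2].

**Theorem B.** *The map $l\mapsto|l|$ is a bijection from good Lyndon words to $\Phi^+$; call its inverse $\beta\mapsto l(\beta)$. The resulting order on $\Phi^+$ comes from a reduced expression of $w_0$. For this expression and $\xi_i=-q_i^{-2}$, there are $\kappa_\beta\in\mathbb K^\times$ with*
$$B_\beta-\kappa_\beta B_{[l(\beta)]}\in U^\imath_{<\operatorname{ht}\beta}.$$

The choice of reduced expression is left implicit in [JLW]. It is needed already in type $A_2$.

The *integral condition* (IC) says that every $B_w$ is an $\mathcal A$-combination of the $B_g$ with $g$ good and $g\preceq w$. A *bar involution* is a $\mathbb Q$-algebra automorphism of $U^\imath$ with $\bar q=q^{-1}$ and $\overline{B_i}=B_i$. It exists, for example, when $\xi_i=q_i^{-1}$ [BK].

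**Theorem C.** *Suppose that $U^\imath$ has a bar involution and satisfies (IC). For each good word $g$ there is a unique bar-invariant element*
$$C_g\in B_{[g]}+\sum_{h\prec g,\ h\text{ good}}q\mathbb Z[q]\,B_{[h]},$$
*and the $C_g$ form a basis of $U^\imath$.*

**Theorem D.** *In type $A_n$ with the usual numbering, (IC) holds whenever all $\xi_i\in\mathcal A$. In particular, Theorem C applies for $\xi_i=q^{-1}$.*

### 1.3 Previous proofs and what is new

The only proofs of these theorems that I know are those of [JLW]. Their proof of Theorem A combines two theories.

- The first is the Serre presentation of $U^\imath$ and the resulting isomorphism $\operatorname{gr}U^\imath\cong U^-$, due to Letzter [Let], Kolb [Ko] and Chen–Lu–Wang [CLW]. Casper, Kolb and Yakimov [CKY] derive the relations in another way, using star products.
- The second is the Lyndon basis theorem for $U^-$, which quantizes a theorem of Lalonde and Ram [LR]. It is quoted from Leclerc [Lec], who follows Rosso and uses the embedding into the quantum shuffle algebra. Kharchenko [Kh] and Ufer [Uf] prove more general basis theorems by analysing coproducts of bracketed words.

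The simplifications here are as follows.

1. **One determinant replaces the first theory.** Under an adjoint action, $F_j$ and $X_j$ generate isomorphic $U_{q_i}(\mathfrak{sl}_2)$-modules. The Cayley–Hamilton trick then gives the deformed Serre relations in all types at once (Lemma 1). I have not seen this argument elsewhere.
2. **Linear forms replace the quantum shuffle embedding.** The idea of looking at the largest shuffle is due to Radford [Ra] and is used in [Lec, Proposition 16]. We need neither the embedding nor the nondegenerate form behind it. A short induction also identifies the shuffles that attain the maximum, so $q$ need not be transcendental.
3. **Theorem D needs only $n$ root vectors and one identity of degree four.** This replaces the word rewriting, case distinctions and nested inductions of [JLW, §5.2]. It also covers all integral parameters.
4. **Theorem C needs no analysis of $\overline{B_{[g]}}$.** We correct the bar-invariant element $B_g$ directly, as in the algorithm of [LLT].

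For Theorem B we follow the outline of Rosso and Leclerc, but prove the needed statement about $U^-$ instead of quoting it. The outside results used for Theorem B are listed in §3.

The proof of Theorem A uses no result about ıquantum groups. Besides the factorizations of words recalled above (see [Lo, Ch. 5] and [Lec, §3.2]), it uses only these textbook facts [Ja, Chs. 2 and 4]:

- $U$ is a Hopf algebra with triangular decomposition $U^-\otimes U^0\otimes U^+$, and $U^-$ is defined by the quantum Serre relations;
- the description of the finite-dimensional simple $U_q(\mathfrak{sl}_2)$-modules.

## 2. Proof of Theorem A

**Lemma 1.** *Let $x\in T$ be a combination of words of length $m$. Then $B_x\in U^\imath_{<m}$ if and only if $F_x=0$.*

*Proof.* Grade $U$ by $\deg F_i=1$, $\deg E_i=-1$ and $\deg K_i=0$. The degree $m$ component of $B_x$ is $F_x$, and that of any element of $U^\imath_{<m}$ is zero. This proves "only if".

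For "if", it suffices to treat the Serre elements, since they generate the kernel of $x\mapsto F_x$. Fix $i\ne j$ and put $r=1-a_{ij}$. Let $L$ and $R$ be left and right multiplication by $B_i$ on $U$. By the $q$-binomial theorem, the Serre element evaluated at the $B$'s is $\sigma(L,R)B_j$, where
$$\sigma(L,R)=\prod_{k=0}^{r-1}\bigl(L-q_i^{\,r-1-2k}R\bigr).$$

Let $U$ act on itself by $u\triangleright y=\sum u_{(2)}\,y\,S^{-1}(u_{(1)})$. Each $P\in\{F_i,X_i,B_i\}$ has coproduct $P\otimes K_i^{-1}+1\otimes P$, so
$$Py=P\triangleright y+(K_i^{-1}\triangleright y)P,\qquad K_i^{-1}\triangleright y=K_i^{-1}yK_i.\tag{1}$$
The defining relations of $U$ therefore give
$$\begin{aligned}K_i\triangleright F_j&=q_i^{\,r-1}F_j,& X_i\triangleright F_j&=0,& F_i^r\triangleright F_j&=0,\\ K_i\triangleright X_j&=q_i^{\,1-r}X_j,& F_i\triangleright X_j&=0,& X_i^r\triangleright X_j&=0.\end{aligned}$$
The last column consists of the Serre relations. The $X$'s satisfy them because moving the $K$'s to the right in a monomial in the $X$'s produces a power of $q$ that depends only on its weight.

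Thus $F_j$ and $X_j$ lie in two copies of the same $r$-dimensional simple module of $\langle E_i,F_i,K_i^{\pm1}\rangle$. Let $M$ and $D$ be the matrices of $B_i$ and $K_i^{-1}$ in a basis of this module. By (1), the corresponding basis $y_1,\dots,y_r$ of either copy satisfies
$$Ly_a=\sum_b(M_{ba}+D_{ba}R)\,y_b .$$
Since $L$ and $R$ commute, multiplying by the adjugate matrix shows that $\det(L\,\mathrm{Id}-M-RD)$ kills both copies. So it kills $F_j$ and $X_j$, and hence
$$\det(L\,\mathrm{Id}-M-RD)\,B_j=0.\tag{2}$$
As a polynomial in $L$ and $R$, this determinant is $\det(L\,\mathrm{Id}-RD)=\sigma(L,R)$ plus terms of degree less than $r$. Hence $\sigma(L,R)B_j\in U^\imath_{<r+1}$. ∎

Lemma 1 gives at once:
$$g\text{ is good}\iff F_g\notin\operatorname{span}\{F_w: w>g,\ |w|=|g|\}.\tag{3}$$

We next record a simple fact about words:
$$\text{if $l$ is Lyndon and $u<l$ is nonempty, then } ul<l.\tag{4}$$
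This is clear if $u$ is not a prefix of $l$. If $l=us$, then $l<s$ gives $ul<us=l$.

A *shuffle* of several words is a way of interleaving their letters that keeps each word in order.

**Lemma 2.** *Let $l_1\ge\dots\ge l_m$ be Lyndon words and let $g=l_1\cdots l_m$. Every shuffle of $l_1,\dots,l_m$ spells a word $z\le g$. Equality holds exactly when the shuffle lays the $l_j$ end to end in a nonincreasing order.*

*Proof.* Induct on the length of $g$. Suppose that the first letter $a$ of $z$ comes from $l_j$. Write $l_j=a\,p_1\cdots p_k$ with Lyndon words $p_1\ge\dots\ge p_k$, where $k\ge0$. The rest of $z$ is a shuffle of the $p$'s and the $l_i$ with $i\ne j$. By induction $z\le ah$, where $h$ is the nonincreasing product of these pieces.

If $l_j<l_1$, then $ah$ begins with $ul_1$ for some nonempty prefix $u$ of $l_j$. By (4), $ul_1<l_1$. As $ul_1$ is the longer word, this comparison is decided at a letter, so $z\le ah<g$.

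If $l_j=l_1$, then every $p_t\ge p_k>l_1$, because $p_k$ is a proper suffix of $l_j$. So $ah=g$. By induction, $z=g$ exactly when the pieces are laid end to end in nonincreasing order. In that case the $p$'s come first, so $l_j$ is uncut. ∎

**Lemma 3.** *If $l_1\ge\dots\ge l_m$ are good Lyndon words, then $g=l_1\cdots l_m$ is good.*

*Proof.* By (3) there are linear forms $\phi_j$ on $U^-$ such that $\phi_j(F_{l_j})=1$, and $\phi_j(F_u)=0$ unless $|u|=|l_j|$ and $u\le l_j$. Extend them to $U^-U^0$ by $\phi_j(yK)=\phi_j(y)$ for all monomials $K$ in the $K_i^{\pm1}$.

Let $\phi=(\phi_1\otimes\dots\otimes\phi_m)\circ\Delta^{(m-1)}$. Expanding the iterated coproduct gives
$$\phi(F_z)=\sum q^{e}\,\phi_1(F_{u_1})\cdots\phi_m(F_{u_m}),$$
summed over all ways of writing the word $z$ as a shuffle of words $u_1,\dots,u_m$. Here $e=\sum(\alpha_a,\alpha_b)$, summed over the pairs in which a letter $a$ of some $u_i$ precedes a letter $b$ of some $u_j$ with $i<j$.

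In a nonzero term, each $u_j$ has the length of $l_j$ and satisfies $u_j\le l_j$. Overwrite each $u_j$ by $l_j$ in the same positions. This gives a word $z'\ge z$, with equality only if all $u_j=l_j$. By Lemma 2, $z'\le g$. Hence $\phi(F_z)=0$ for $z>g$.

For $z=g$, Lemma 2 shows that the nonzero terms correspond to the permutations of equal factors. Suppose that $l$ occurs $m_l$ times among the $l_j$. Each inversion between two copies of $l$ multiplies $q^e$ by $t_l=q^{-(|l|,|l|)}$. So $\phi(F_g)$ is a power of $q$ times
$$\prod_l\ \prod_{k=1}^{m_l}\bigl(1+t_l+\dots+t_l^{k-1}\bigr).$$
This is nonzero because $q$ is not a root of unity. By (3), $g$ is good. ∎

*Proof of Theorem A.* The order $\prec$ is preserved by multiplication on either side, so every factor of a good word is good. With Lemma 3, this proves the first assertion.

Each word has finitely many predecessors under $\prec$. So, by the definition of goodness, the $B_g$ with $g$ good and $g\preceq w$ form a basis of $\operatorname{span}\{B_u:u\preceq w\}$. This gives the first basis.

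For a co-standard factorization we have $uv<v<vu$. Induction on length then gives
$$[w]\in w+\sum_{u>w,\ |u|=|w|}\mathcal A\,u.\tag{5}$$
Hence the $B_{[g]}$ are obtained from the $B_g$ by a matrix that is unitriangular for $\prec$. This gives the second basis. ∎

The proof never uses finite type, so Theorem A holds for every symmetrizable Kac–Moody algebra.

By (3), the last two paragraphs of the proof apply equally to $U^-$. Thus the $F_{[g]}$ with $g$ good form a basis of $U^-$, and
$$\text{the expansions of $B_w$ in the $B_{[g]}$ and of $F_w$ in the $F_{[g]}$ involve only } g\preceq w.\tag{6}$$

## 3. Proof of Theorem B

Let $F_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(F_{i_k})$ be Lusztig's root vectors, with $T_i=T'_{i,-1}$. Let $\mathfrak n=\bigoplus_{\beta\in\Phi^+}\mathfrak n_\beta$ be the subalgebra of $\mathfrak g$ generated by the Chevalley generators $f_i$. If the coefficients of $x\in T$ are regular at $q=1$, let $f_x\in U(\mathfrak n)$ be the image of $x|_{q=1}$.

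We use four known facts about PBW bases. None concerns good words or Lyndon words.

- **(P1)** [Lu, Ch. 40] The ordered monomials in the $F_{\beta_k}$ form a basis of $U^-$. So the Serre relations have the same rank in each weight for generic $q$ as for $q=1$. Consequently, $F_x=0$ implies $f_x=0$.
- **(P2)** [LS] For $r<s$, the element $F_{\beta_r}F_{\beta_s}-q^{-(\beta_r,\beta_s)}F_{\beta_s}F_{\beta_r}$ is a combination of monomials in the $F_{\beta_k}$ with $r<k<s$.
- **(P3)** [Pa] A total order on $\Phi^+$ comes from a reduced expression of $w_0$ if every root $\gamma+\delta$ with $\gamma,\delta\in\Phi^+$ lies between $\gamma$ and $\delta$.
- **(P4)** [XY, Proposition 4.3] There is a combination $x$ of words of length $\operatorname{ht}\beta$ with $F_\beta=F_x$ and $B_\beta-B_x\in U^\imath_{<\operatorname{ht}\beta}$. This fact is also used in [JLW].

**Step 1: the bijection.** Compare the basis $\{F_{[g]}\}$ with the basis in (P1). In each weight $\mu$ there are as many multisets of good Lyndon words as multisets of positive roots. By induction on the height of $\mu$, the multisets with at least two elements correspond. So the singletons correspond too. From now on, order $\Phi^+$ by the words $l(\beta)$.

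**Step 2: if $\beta=\gamma+\delta$ in $\Phi^+$ and $\gamma<\delta$, then $\gamma<\beta$.** The bracket of two nonzero root vectors is nonzero when their weights add up to a root. By induction, $f_{[l]}$ spans $\mathfrak n_{|l|}$ for every good Lyndon word $l$. So the $f_{[g]}$ form a PBW basis of $U(\mathfrak n)$.

Put $u=l(\gamma)$, $v=l(\delta)$ and $x=[u][v]-[v][u]$. By (4), (5) and (6),
$$F_x=\sum_{g\ge uv}c_gF_{[g]}.$$
No $c_g$ has a pole at $q=1$. Otherwise, clearing the worst pole and setting $q=1$ would give a nontrivial relation among the $f_{[g]}$. Hence $f_x=\sum c_g(1)f_{[g]}$. But $f_x$ is a nonzero multiple of $f_{[l(\beta)]}$, so $l(\beta)\ge uv>u$.

**Step 3: if $l=uv$ is co-standard, every Lyndon word $w<l$ shorter than $l$ satisfies $w\le u$.** This is clear if $w$ is a prefix of $l$. Otherwise $w=pa\cdots$ and $l=pb\cdots$ with letters $a<b$.

Then $pb$ is Lyndon, as observed by Duval [Du]. Indeed, let $sb$ be a proper suffix of $pb$, and let $t$ be the prefix of $p$ with the same length as $sb$. Since $w$ is Lyndon, $t\le sa<sb$, and so $pb<sb$.

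As $pb$ is no longer than $w$, it is a proper Lyndon prefix of $l$. Hence $w<pb\le u$.

**Step 4: no root is the sum of two smaller roots.** We use a root-difference argument of the kind found in [NT]. Take a counterexample $\beta=\gamma_1+\gamma_2$ of least height. Let $\delta_1<\beta<\delta_2$ be the weights of the co-standard factors of $l(\beta)$.

By Step 3, $\gamma_1,\gamma_2\le\delta_1$. Neither equals $\delta_1$, since the other would then be $\delta_2>\beta$. So each $\gamma_i$ is smaller than each $\delta_j$.

Since $(\gamma_1+\gamma_2,\delta_1+\delta_2)>0$, some $(\gamma_i,\delta_j)>0$, and then $\nu=\gamma_i-\delta_j$ is a root. Its negative is $\gamma_{3-i}-\delta_{3-j}$, so we may assume that $\nu$ is positive. Step 2 applied to $\gamma_i=\nu+\delta_j$ gives $\nu<\gamma_i$. Then $\delta_{3-j}=\gamma_{3-i}+\nu$ is a counterexample of smaller height, a contradiction.

By Steps 2 and 4 and (P3), our order comes from a reduced expression of $w_0$. Fix that expression.

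**Step 5: $F_{[l(\beta)]}\in\mathbb K^\times F_\beta$.** Induct on the height; simple roots are clear. Let $l(\beta)=l(\gamma)l(\delta)$ be co-standard. By induction and (P2), $F_{[l(\beta)]}$ is a combination of monomials of weight $\beta$ in the $F_\nu$ with $\nu>\gamma$.

Suppose that such a monomial has at least two factors. Its roots $\nu$ have smaller height than $\beta$, so Step 3 forces all of them to satisfy $\nu>\beta$. This is impossible: if $\beta=\beta_k$, then $s_{i_k}\cdots s_{i_1}$ makes $\beta$ negative and keeps all later roots positive. So the nonzero element $F_{[l(\beta)]}$ is a multiple of $F_\beta$.

Finally, write $F_\beta=\kappa_\beta F_{[l(\beta)]}$ and take $x$ as in (P4). Lemma 1 applied to $x-\kappa_\beta[l(\beta)]$ proves Theorem B. ∎

**Remark (other values of $q$).** Theorem B specializes to any $q_0\in\mathbb C^\times$ that is not a root of unity. For $\gamma,\delta$ as in Step 5, Step 3 shows that no decomposition $\beta=\gamma'+\delta'$ has $\gamma<\gamma'<\beta$. For such a pair, [BKM, Theorem 4.2] says that the commutator in (P2) is a nonzero quantum integer times $F_\beta$. So $\kappa_\beta^{-1}$ is a product of quantum integers, and the $F_{[g]}$, hence also the $B_{[g]}$, remain independent at $q_0$. As in Step 2, the expansions of the $B_w$ and $B_\beta$ in the $B_{[g]}$ have no pole at $q_0$, so they hold there. Thus the good words and the formula of Theorem B are unchanged.

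## 4. Proof of Theorem C

By (IC) and (5), the unitriangular matrix expressing the $B_{[g]}$ in terms of the $B_g$ has entries in $\mathcal A$. So does its inverse. Start with the bar-invariant element
$$C=B_g=B_{[g]}+\sum_{h\prec g}p_hB_{[h]},\qquad p_h\in\mathcal A .$$
If some $p_h\notin q\mathbb Z[q]$, take the $\prec$-largest such $h$. Choose a bar-invariant $a\in\mathcal A$ with $p_h-a\in q\mathbb Z[q]$, and replace $C$ by $C-aB_h$. This keeps $C$ bar-invariant, repairs the coefficient at $h$, and otherwise changes only coefficients at words $\prec h$. After finitely many steps we obtain $C_g$. The $C_g$ form a basis by unitriangularity.

Suppose that two solutions for the same $g$ were different. The $\prec$-leading coefficient of their difference is the same in the bases $\{B_{[h]}\}$ and $\{B_h\}$. It therefore lies in $q\mathbb Z[q]$ and is bar-invariant. So it is zero, a contradiction. ∎

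## 5. Proof of Theorem D

Put $s=q+q^{-1}$, $c_i=q\xi_i\in\mathcal A$ and $[a,b]_\pm=ab-q^{\pm1}ba$. For $|i-j|>1$, relation (2) says that $B_i$ and $B_j$ commute. For $|i-j|=1$, the determinant in (2) is $(L-qR)(L-q^{-1}R)-c_i$, so
$$B_i^2B_j-sB_iB_jB_i+B_jB_i^2=c_iB_j.\tag{7}$$
The left side equals both $[B_i,[B_i,B_j]_+]_-$ and $[[B_j,B_i]_+,B_i]_-$.

We repeatedly use the following rule. If two elements commute, then so do the operations of bracketing with them, on either side and with either sign.

Let $\Lambda$ be the $\mathcal A$-algebra generated by $B_1,\dots,B_n$, and let $\Lambda'$ be the one generated by $B_2,\dots,B_n$. Put
$$x_1=B_1,\qquad x_j=[x_{j-1},B_j]_+=B_{[12\cdots j]}.$$
We prove three relations. They are among the known relations of $U'_q(\mathfrak{so}_{n+1})$; see [IK].

**(i) $[x_k,B_k]_-=c_kx_{k-1}$ for $k\ge2$.** By (7), $[[B_{k-1},B_k]_+,B_k]_-=c_kB_{k-1}$. This is the claim for $k=2$. For $k>2$, apply $[x_{k-2},\,\cdot\,]_+$ and use that $x_{k-2}$ commutes with $B_k$.

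**(ii) $x_j$ commutes with $B_k$ for $2\le k<j$.** It suffices to treat $j=k+1$, since $B_k$ commutes with $B_{k+2},\dots,B_n$. Put $a=x_{k-1}$, $b=B_k$ and $d=B_{k+1}$. Then $ad=da$ and
$$x_{k+1}=abd+q^2dba-q(bad+adb).$$
By (i) and (7), $s\,bzb=b^2z+zb^2-c_kz$ for both $z=a$ and $z=d$. With $y=adb^2-b^2ad$, this gives
$$s(abdb-babd)=y=s(dbab-bdba).$$
Therefore
$$x_{k+1}b-bx_{k+1}=\Bigl(\frac{1+q^2}{s}-q\Bigr)y=0 .$$

**(iii) $[x_i,x_j]_-\in\Lambda'$ for $i<j$.** By (7), $[x_1,x_2]_-=c_1B_2\in\Lambda'$. Apply $[\,\cdot\,,B_3]_+,\dots,[\,\cdot\,,B_j]_+$ in turn. These $B$'s commute with $x_1$, so $[x_1,x_j]_-\in\Lambda'$. Now apply $[\,\cdot\,,B_2]_+,\dots,[\,\cdot\,,B_i]_+$. These $B$'s commute with $x_j$ by (ii), so $[x_i,x_j]_-\in\Lambda'$.

Let $Y=\sum_j\mathcal Ax_j$. For $k\ge2$ we have $x_jB_k\in\Lambda'Y$. Indeed, the factors commute if $j<k-1$ or $j>k$, the case $j=k-1$ is the definition of $x_k$, and the case $j=k$ is (i). Hence $Y\Lambda'\subseteq\Lambda'Y$ and $\Lambda=\sum_m\Lambda'Y^m$.

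By (iii), a product of $m$ of the $x_j$ can be reordered modulo $\Lambda'Y^{m-2}$ at the cost of a power of $q$. Induction on $m$ gives
$$\Lambda=\sum_{m_1,\dots,m_n\ge0}\Lambda'\,x_n^{m_n}\cdots x_1^{m_1}.$$
Repeat the argument for $B_2,\dots,B_n$, and so on. We find that $\Lambda$ is spanned over $\mathcal A$ by the $B_{[g]}$, where $g$ is a nonincreasing product of the Lyndon words $i\,(i+1)\cdots j$.

These Lyndon words are good by (3). Indeed, sending $F_a$ to the matrix unit $e_{a,a+1}$ defines a representation of $U^-$, in which the $(i,j+1)$ entry of $F_w$ is nonzero only for $w=i\,(i+1)\cdots j$. By Theorem A, all the above products $g$ are good. So the expansion (6) of any $B_w$ has coefficients in $\mathcal A$.

Now prove (IC) by induction along $\prec$. There is nothing to prove if $w$ is good. Otherwise (6) and (5) express $B_w$ as an $\mathcal A$-combination of elements $B_u$ with $u\prec w$, and the induction hypothesis applies. ∎
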